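# Center-of-mass term in the large-momentum distribution of a polarized Fermi gas from the two $p$-wave contacts

Claude

*Autonomous unpublished manuscript*

## Abstract

The $k^{-4}$ tail of the momentum distribution of a resonant $p$-wave Fermi gas contains a term produced by the center-of-mass motion of pairs. Peng, Liu and Hu [Phys. Rev. A **94**, 063651 (2016)] proposed that it is a new parameter, independent of the two contacts, and left its temperature dependence open. We prove that in a dilute equilibrium gas the two contacts bound this term from both sides. It equals an explicit function of the temperature and the scattering-volume contact, up to an error controlled by one linear combination of the contacts. That combination is the logarithmic derivative of the pressure with respect to the resonance width. The proof is nonperturbative. It holds in the two-channel model at any nonzero closed-channel fraction and any degeneracy, including the regime of pair condensation. When the combination vanishes, the center-of-mass term follows in closed form and obeys a Gibbs–Duhem relation with the contact.

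## I. Introduction

Tan's relations identify the large-momentum tail of an $s$-wave Fermi gas with a derivative of its energy [1]. A polarized gas near a $p$-wave resonance has two such derivatives, the contacts $\mathcal C_a$ and $\mathcal C_b$, conjugate to the scattering volume $a$ and the effective range $b$ [2–4]. Both have been measured in $^{40}$K [5], and the temperature dependence of $\mathcal C_a$ has been measured in $^6$Li [6].

Peng, Liu and Hu [7] showed that close pairs give the angle-integrated momentum distribution the tail

$$n(k)\simeq\frac{\mathcal C_a}{k^2}+\frac{\mathcal C_b+\mathcal C_{\rm cm}}{k^4},\tag{1}$$

where $\mathcal C_{\rm cm}$ comes from their center-of-mass (c.m.) motion. The same term appears in the erratum of Ref. [3], and its $s$-wave counterpart in Ref. [8]. The closest later work is by Inotani and Ohashi [9]. They evaluated it numerically above the superfluid transition in the Nozières–Schmitt-Rink approximation, and they also regard it as unrelated to thermodynamics.

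The gas is often approximated as a nearly ideal mixture of atoms and dimers [5,10,11], in which $\mathcal C_{\rm cm}$ would be an elementary integral. For this quantity the approximation needs justification. The atom–dimer interaction is nonperturbative at the range $\epsilon$ of the forces and can bind trimers [12,13]. Moreover, $\mathcal C_{\rm cm}$ is a second moment, so a vanishing fraction of pairs with momenta of order $1/\epsilon$ could dominate it.

Here we show that the contacts themselves control these effects. Set $\hbar=k_B=1$ and take the atomic mass as the unit. Let $R=-2/b$, let $E_r=2/(ab)$ be the resonance energy, and let $\lambda=\sqrt{\pi/T}$ be the thermal wavelength of a pair. For $\kappa$ degenerate resonant orbitals in a volume $V$, define

$$\tilde{\mathcal C}_a=\frac{T\mathcal C_a}{2\mathcal C_0},\qquad \tilde{\mathcal C}_{\rm cm}=\frac{\mathcal C_{\rm cm}}{\mathcal C_0},\qquad \Delta=\frac{2E_r\mathcal C_a-\mathcal C_b}{4\mathcal C_0},\qquad \mathcal C_0=\frac{16\pi^2\kappa RVT}{\lambda^3}.\tag{2}$$

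We prove that in the dilute limit $\Delta\ge0$ and

$$\boxed{-\sqrt{\zeta(3/2)\,\Delta}\;\le\;\tilde{\mathcal C}_{\rm cm}-G(\tilde{\mathcal C}_a)\;\le\;4\Delta\left[1+\ln\left(2+\frac4\Delta\right)\right].}\tag{3}$$

The function $G$ is defined by $G(\mathrm{Li}_{3/2}(z))=\mathrm{Li}_{5/2}(z)$ for $0\le z\le1$, and by $G(x)=\zeta(5/2)$ for $x\ge\zeta(3/2)$. Apart from $\mathcal C_{\rm cm}$, everything in Eq. (3) follows from the equation of state.

Section II reviews the contacts and defines the dilute limit. Section III bounds the occupation of each pair mode. Section IV proves Eq. (3) and applies it to the tail, and Sec. V concludes. Two technical estimates are proved in the appendices.

## II. Review on the $p$-wave contacts

We use the two-channel model [2,10] in a periodic cube of volume $V=\ell^3$:

$$H=\sum_{\mathbf k}\frac{k^2}{2}c^\dagger_{\mathbf k}c_{\mathbf k}+\sum_{\alpha\mathbf P}\Big(\frac{P^2}{4}+\nu\Big)d^\dagger_{\alpha\mathbf P}d_{\alpha\mathbf P}+H_I,\qquad H_I=g\sum_{\alpha\mathbf P}\big(d^\dagger_{\alpha\mathbf P}B_{\mathbf P}[f_\alpha]+\text{h.c.}\big).\tag{4}$$

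Here $c$ annihilates a fermionic atom and $d$ a bosonic closed-channel molecule. For a real odd function $u$,

$$B_{\mathbf P}[u]=\frac1{\sqrt{2V}}\sum_{\mathbf k}u(\mathbf q)\,c_{\mathbf P-\mathbf k}c_{\mathbf k},\qquad \mathbf q=\mathbf k-\mathbf P/2 .$$

The form factor is $f_\alpha(\mathbf q)=q_\alpha\phi(\epsilon q)$. The smooth function $\phi$ takes values in $[0,1]$, equals 1 on $[0,1]$, and vanishes beyond 2. The index $\alpha$ runs over $\{z\}$, $\{x,y\}$ or $\{x,y,z\}$, so $\kappa=1,2$ or $3$. These cases describe the separated $m=0$ and $|m|=1$ resonances of $^{40}$K and an isotropic resonance.

Write $N_{\rm at}$ and $N_{\rm cl}$ for the numbers of atoms and molecules, $N=N_{\rm at}+2N_{\rm cl}$, and $K=H-\mu N$. Averages refer to the Gibbs state $\propto e^{-K/T}$, which exists for $2\mu<\nu$ (Appendix A). We put $n=\langle N\rangle/V$ and $n_{\mathbf k}=\langle c^\dagger_{\mathbf k}c_{\mathbf k}\rangle$.

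### A. Adiabatic energy theorems

Let

$$I_0=\int\!\frac{d^3q}{(2\pi)^3}\frac{f_\alpha^2}{q^2}\propto\epsilon^{-3},\qquad I_1=\int\!\frac{d^3q}{(2\pi)^3}\frac{f_\alpha^2}{q^4}\propto\epsilon^{-1}.$$

At relative energy $k^2$, the inverse molecular propagator in vacuum is

$$(1+g^2I_1)k^2-\nu+g^2I_0+\frac{ig^2k^3}{12\pi}+O(k^4).$$

Comparison with $k^3\cot\delta_1=-1/a+bk^2/2$ gives $b=-2/R$ and $1/a=-E_r/R$, with

$$Z=\frac1{1+g^2I_1},\qquad R=\frac{g^2Z}{12\pi},\qquad E_r=Z(\nu-g^2I_0).\tag{5}$$

The number $Z$ is the closed-channel fraction of the resonant state. As it decreases from 1 to 0, $R$ grows from zero to its maximum, which is of order $\epsilon$.

In the normalization of Ref. [7], the contacts summed over orbitals are $\mathcal C_a=-32\pi^2\,\partial\Omega/\partial a^{-1}$ and $\mathcal C_b=128\pi^2\,\partial\Omega/\partial b$, where $\Omega$ is the grand potential. Fixing $b$ means fixing $g$, and fixing $a$ means fixing $\nu/g^2$. The Hellmann–Feynman theorem therefore gives

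$$\mathcal C_a=\frac{32\pi^2R}{Z}\langle N_{\rm cl}\rangle,\qquad \mathcal C_b=\frac{64\pi^2R}{Z}\Big\langle\nu N_{\rm cl}+\frac{H_I}{2}\Big\rangle .\tag{6}$$

Changing variables from $(a,b)$ to $(E_r,R)$ expresses $\Delta$ through the pressure $p=-\Omega/V$:

$$\Delta=\frac{\lambda^3}{\kappa T}\left(\frac{\partial p}{\partial\ln R}\right)_{T,\mu,E_r,\epsilon}.\tag{7}$$

### B. Large momentum distribution

Let $\mathcal LO=[O,K]$. This map is self-adjoint for the scalar product $(O,O')=\langle O^\dagger O'\rangle$. If $K_j$ are the eigenvalues of $K$ and $p_j$ their Gibbs weights, the spectral measure of $O$ is

$$dS_O(\omega)=\sum_{ij}p_j|\langle i|O|j\rangle|^2\,\delta(\omega-K_j+K_i)\,d\omega .$$

The equations of motion are

$$\mathcal Lc_{\mathbf k}=\Big(\frac{k^2}2-\mu\Big)c_{\mathbf k}+J_{\mathbf k},\qquad J_{\mathbf k}=g\sqrt{\frac2V}\sum_{\alpha\mathbf P}f_\alpha(\mathbf q)\,c^\dagger_{\mathbf P-\mathbf k}d_{\alpha\mathbf P},\tag{8}$$

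$$\mathcal Ld_{\alpha\mathbf P}=\omega^0_Pd_{\alpha\mathbf P}+gB_{\mathbf P}[f_\alpha].\tag{9}$$

We use the bare and physical pair energies

$$\omega_P^0=P^2/4+\nu-2\mu,\qquad \omega_P=P^2/4+E_r-2\mu .$$

To identify $\mathcal C_{\rm cm}$ in this model, we repeat the approximation of Refs. [3,7] that no third atom is near the pair. It amounts to treating the fast atom created by $J_{\mathbf k}$ as free and unblocked. For $k$ above the many-body scales and below $1/\epsilon$, Eq. (8) then gives the large-$k$ expansion of

$$n_{\mathbf k}\simeq\frac{2g^2}{V}\sum_{\mathbf P}\int\frac{dS_{\mathbf q\cdot\mathbf d_{\mathbf P}}(\omega)}{[q^2-(E_r+\omega-\omega_P)]^2}.\tag{10}$$

We expand and form $n(k)=V\int d\hat{\mathbf k}\,n_{\mathbf k}$. By Eqs. (6) and (9), the zeroth and first frequency moments produce $\mathcal C_a/k^2$ and $\mathcal C_b/k^4$. The term of second order in $\mathbf P$ follows from

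$$\int\frac{d\hat{\mathbf k}}{4\pi}\,\partial_i\partial_j\frac{k_\alpha k_\beta}{k^4}=\frac{4\delta_{ij}\delta_{\alpha\beta}-\delta_{i\alpha}\delta_{j\beta}-\delta_{i\beta}\delta_{j\alpha}}{15k^4}.$$

The result is Eq. (1), with

$$\mathcal C_{\rm cm}=\frac{8\pi^2R}{5}\sum_{\mathbf P}\operatorname{tr}\,[W(\mathbf P)X(\mathbf P)],\tag{11}$$

$$W_{\alpha\beta}=2P^2\delta_{\alpha\beta}-P_\alpha P_\beta,\qquad X_{\alpha\beta}=Z^{-1}\operatorname{Re}\langle d^\dagger_{\alpha\mathbf P}d_{\beta\mathbf P}\rangle .$$

From now on Eq. (11), evaluated in the exact Gibbs state, defines $\mathcal C_{\rm cm}$. The proof of Eq. (3) does not use the approximation (10).

### C. Dilute limit

Choose units with $T=1$ until Sec. IV B. A *dilute sequence* is a sequence of Gibbs states for which

$$\epsilon\to0,\qquad \ell\to\infty,\qquad n,\ |\mu|,\ |E_r|\ \text{are bounded},\qquad Z\ge Z_0\tag{12}$$

for some $Z_0>0$. The two limits may be taken at any relative rate. Equation (5) then gives $g^2=O(\epsilon)$ and $\nu=O(\epsilon^{-2})$. The dimensionless coupling $g^2I_1$ need not be small.

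## III. Momentum distribution of the pairs

Fix a real unit vector $\mathbf v$ in the resonant subspace. Put $d=\mathbf v\cdot\mathbf d_{\mathbf P}$, $f=\mathbf v\cdot\mathbf f$, $S=S_d$ and $d\rho=(e^\omega-1)\,dS$. Detailed balance and Eq. (9) give

$$\int d\rho=\langle[d,d^\dagger]\rangle=1,\qquad \int\omega\,d\rho=\omega^0_P,\qquad \omega\,d\rho\ge0 .\tag{13}$$

We shall bound the two quantities

$$x=\frac1Z\int dS=\mathbf v^TX\mathbf v,\qquad D_{\mathbf v}(\mathbf P)=\frac1Z\int(\omega_P-\omega)\,dS .$$

By Eqs. (6) and (9), the second obeys the exact sum rule

$$\frac1V\sum_{\alpha\mathbf P}D_\alpha(\mathbf P)=\frac{\langle(E_r-\nu)N_{\rm cl}-H_I/2\rangle}{ZV}=\frac{\kappa\Delta}{\lambda^3}.\tag{14}$$

Our tools are the Bogoliubov inequality [14] and convexity arguments of the kind used for equilibrium correlation inequalities [15]. Applied directly, they lose accuracy when $Z<1$. We avoid this loss by separating the high-frequency part of $\rho$. Unless stated otherwise, errors in this section are uniform in $\mathbf v$ and in bounded $\mathbf P$.

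### A. Static pair response

Let $\chi=\int\omega^{-1}(e^\omega-1)\,dS$, and choose

$$O=d+B_{\mathbf P}[u],\qquad u=-\frac{gf}{1+q^2}.$$

Since $\langle[O,d^\dagger]\rangle=1$, the Cauchy–Schwarz inequality gives Bogoliubov's bound

$$1=|(d,(e^{\mathcal L}-1)O)|^2\le\chi Q,\qquad Q=\langle[\mathcal LO,O^\dagger]\rangle\ge0 .\tag{15}$$

From $[c_{\mathbf k},B_{\mathbf P}[u]^\dagger]=\sqrt{2/V}\,u(\mathbf q)c^\dagger_{\mathbf P-\mathbf k}$ one finds

$$[B_{\mathbf P}[u],B_{\mathbf P}[u']^\dagger]=\frac1V\sum_{\mathbf k}uu'\,(1-2c^\dagger_{\mathbf k}c_{\mathbf k}),\qquad [[B_{\mathbf P}[u],H_I],B_{\mathbf P}[u]^\dagger]=-\frac2V\sum_{\mathbf k}u^2c^\dagger_{\mathbf k}J_{\mathbf k}.$$

Hence, exactly,

$$Q=\omega_P^0+\frac1V\sum_{\mathbf k}\Big[2gfu+\Big(q^2+\frac{P^2}4-2\mu\Big)u^2\Big](1-2n_{\mathbf k})-\frac2V\sum_{\mathbf k}u^2\langle c^\dagger_{\mathbf k}J_{\mathbf k}\rangle .\tag{16}$$

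The square bracket is $O(g^2)$ uniformly in $\mathbf k$, so the terms containing $n_{\mathbf k}$ are $O(g^2n)$. Appendix A shows that $\langle J^\dagger_{\mathbf k}J_{\mathbf k}\rangle\le8g^2n/\epsilon^2$. Also $V^{-1}\sum u^4=O(g^4)$. Two applications of Cauchy–Schwarz then bound the last term by $O(g^3n/\epsilon)=O(\epsilon^{1/2})$.

The remaining summands have fourth derivatives of size $O(g^2(1+q)^{-4})$. By Poisson summation, replacing the sums by integrals costs $O(g^2)$. The integrals are

$$\int\!\frac{d^3q}{(2\pi)^3}(2gfu+q^2u^2)=-g^2I_0+g^2\!\int\!\frac{d^3q}{(2\pi)^3}\frac{f^2}{q^2(1+q^2)^2}=-g^2I_0+O(g^2),$$

$$\int\!\frac{d^3q}{(2\pi)^3}u^2=g^2I_1+O(g^2).$$

Using Eq. (5), we obtain

$$\chi^{-1}\le Q=\frac{\omega_P}{Z}+O(\epsilon^{1/2}).\tag{17}$$

At $\mathbf P=0$, positivity of $Q$ shows that the pair fugacity $z=e^{2\mu-E_r}$ is at most $1+o(1)$.

### B. Spectral weight at low frequency

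Take $\omega_c=\epsilon^{-3/2}$, which lies between the thermal energy and $\epsilon^{-2}$. Equation (13) implies

$$\int_{\omega>\omega_c}\frac{d\rho}{\omega}\le\frac{\omega_P^0}{\omega_c^2}=O(\epsilon),\qquad \int_{\omega>\omega_c}(1+\omega)\,dS\le\frac{2\omega^0_P}{e^{\omega_c}-1}=o(1).\tag{18}$$

These frequencies nevertheless carry a finite part of $\rho$. Appendix B proves that

$$\int_{\omega\le\omega_c}d\rho\le Z+o(1).\tag{19}$$

Physically, a bare molecule added to a dilute gas breaks into two fast atoms with probability $1-Z$, before it meets another particle.

### C. Bounds for a single mode

Let $n_B(\omega)=1/(e^\omega-1)$. For $\omega>0$ it is a convex function of $1/\omega$, because its derivative $[(\omega/2)/\sinh(\omega/2)]^2$ with respect to $1/\omega$ increases with $1/\omega$. The tangent at $\omega=\sigma>0$ gives

$$n_B(\omega)\ge\frac{t_1}{\omega}-t_0,\qquad t_1=\Big[\frac{\sigma/2}{\sinh(\sigma/2)}\Big]^2,\qquad t_0=\frac{t_1}\sigma-n_B(\sigma).$$

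Letting $\omega\to\infty$ shows that $t_0\ge0$. The bounds $t_1\le1$ and $n_B(\sigma)\ge1/\sigma-1/2$ show that $t_0\le1/2$. For negative $\omega$ we therefore have $-n_B(\omega)=1+n_B(|\omega|)\ge t_1/|\omega|+t_0$. Thus, for every real $\omega$,

$$1\ge(e^\omega-1)\Big(\frac{t_1}\omega-t_0\Big).$$

Integrate this against $dS$ over $\omega\le\omega_c$, set $\sigma=\omega_P$, and use Eqs. (17)–(19). The result is

$$x\ge n_B(\omega_P)-o(1),\tag{20}$$

uniformly on compact sets of nonzero $\mathbf P$.

For a bound in the other direction, we use

$$\sigma-\omega\ge1-e^{\omega-\sigma}=(1-e^{-\sigma})-e^{-\sigma}(e^\omega-1).$$

Integration over all frequencies gives, for every $\mathbf P$ and every real $\sigma$,

$$D_{\mathbf v}\ge(\omega_P-\sigma+1-e^{-\sigma})\,x-e^{-\sigma}/Z .\tag{21}$$

For bounded $\mathbf P$ and $\sigma$, we integrate only up to $\omega_c$ and use Eqs. (18) and (19). This removes the factor $1/Z$:

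$$D_{\mathbf v}\ge(\omega_P-\sigma+1-e^{-\sigma})\,x-e^{-\sigma}-o(1).\tag{22}$$

At $\sigma=\omega_P>0$, Eq. (22) reads $D_{\mathbf v}\ge(1-e^{-\omega_P})[x-n_B(\omega_P)]-o(1)$. Each mode is thus occupied at least as much as an ideal Bose mode, and any excess contributes positively to the sum rule (14).

## IV. Tail of the large momentum distribution in equilibrium

### A. Bounds on the center-of-mass term

Pass to a subsequence on which $z$, $Z$, $\tilde{\mathcal C}_a$, $\tilde{\mathcal C}_{\rm cm}$ and $\Delta$ converge, allowing infinite limits for the last two. We use the same symbols for the limits.

The matrix measures $V^{-1}\sum_{\mathbf P}X(\mathbf P)\delta_{\mathbf P}$ have total trace at most $n/2Z_0$. We may therefore assume that they converge against continuous functions of compact support. By Eq. (20), the limit is

$$n_B(\omega_P)\,\mathbb 1\,\frac{d^3P}{(2\pi)^3}+Y(d\mathbf P),\qquad Y\ge0 .\tag{23}$$

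Put $y=\operatorname{tr}Y$. For a set $U$ of momenta, let $\mathcal D(U)$ be the limit of the part of the sum (14) with $\mathbf P\in U$, along a further subsequence if needed.

Large momenta are controlled by Eq. (21) with $\sigma=\omega_P/2$:

$$D_{\mathbf v}\ge\tfrac12\omega_Px-e^{-\omega_P/2}/Z_0 .\tag{24}$$

The contribution of $P>P_0$ is therefore bounded below by a quantity that vanishes as $P_0\to\infty$. For $P\le P_0$ we use Eq. (22) with $\sigma=\omega_P$. If $U$ is a ball or its complement, and its boundary carries no $y$ mass, this gives

$$\mathcal D(U)\ge\int_U(1-e^{-\omega_P})\,dy\ge0 .\tag{25}$$

In particular, $\Delta\ge0$.

Assume from now on that $\Delta$ is finite. Equation (24) then bounds the kinetic energy of the pairs, so no pair density escapes to infinite momentum. Hence $\int dy=\kappa\lambda^{-3}[\tilde{\mathcal C}_a-\mathrm{Li}_{3/2}(z)]$. Since $e^{-\omega_P}\le z$, Eq. (25) yields

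$$\tilde{\mathcal C}_a\ge\mathrm{Li}_{3/2}(z),\qquad (1-z)\,[\tilde{\mathcal C}_a-\mathrm{Li}_{3/2}(z)]\le\Delta .\tag{26}$$

Next consider the kinetic energy density of the pairs and its Bose value,

$$\mathcal E=\lim\frac1V\sum_{\mathbf P}\frac{P^2}4\operatorname{tr}X,\qquad \mathcal E_0=\frac{3\kappa}{2\lambda^3}\mathrm{Li}_{5/2}(z).$$

The limit is taken after the sum, so $\mathcal E$ includes pairs with momenta of order $1/\epsilon$. Choose $s\ge1$ and $U=\{\omega_P\le s\}$. For all but countably many $s$, the boundary carries no mass.

In $U$ we have $P^2/4\le\omega_P\le(1+s)(1-e^{-\omega_P})$. By Eq. (25), the excess kinetic energy there is at most $(1+s)\mathcal D(U)$.

Outside $U$, use Eq. (22) with $\sigma=\omega_P/2$ up to $P_0$ and Eq. (24) beyond it, and let $P_0\to\infty$. The entire kinetic energy outside $U$ is then at most

$$2\mathcal D(U^c)+2\kappa\int_{U^c}\frac{d^3P}{(2\pi)^3}e^{-\omega_P/2}\le2\mathcal D(U^c)+\frac{16\kappa}{\lambda^3}e^{-s/4}.$$

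Here we used $e^{-\omega_P/2}\le e^{-s/4}e^{-P^2/16}$ on $U^c$. Adding the two regions gives

$$\mathcal E-\mathcal E_0\le\frac{\kappa}{\lambda^3}\left[(1+s)\Delta+16e^{-s/4}\right].\tag{27}$$

By continuity this holds for every $s\ge1$.

Equation (11) says that $\tilde{\mathcal C}_{\rm cm}=(\lambda^3/10\kappa)\lim V^{-1}\sum_{\mathbf P}\operatorname{tr}(WX)$. The Bose part of Eq. (23) contributes exactly $\mathrm{Li}_{5/2}(z)$. Both $W$ and $2P^2\mathbb 1-W$ are positive semidefinite. By Eq. (23), the limiting sum with either weight is at least its Bose value. Therefore

$$0\le\tilde{\mathcal C}_{\rm cm}-\mathrm{Li}_{5/2}(z)\le\frac{4\lambda^3}{5\kappa}(\mathcal E-\mathcal E_0)\le4\Delta\Big[1+\ln\Big(2+\frac4\Delta\Big)\Big].\tag{28}$$

The last step uses $s=4\ln(2+4/\Delta)$, or $s\to\infty$ if $\Delta=0$.

It remains to eliminate $z$. Put $h=G(\tilde{\mathcal C}_a)-\mathrm{Li}_{5/2}(z)$. By Eq. (26), $h\ge0$, with equality if $z=1$. The slope of $G$ is $\mathrm{Li}_{3/2}/\mathrm{Li}_{1/2}$ or zero, and so is at most 1. For $z<1$ we thus have two bounds,

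$$h\le\frac{\Delta}{1-z},\qquad h\le\zeta(5/2)-\mathrm{Li}_{5/2}(z)\le\zeta(3/2)(1-z).$$

Their product gives $h^2\le\zeta(3/2)\Delta$. Together with Eq. (28), this proves the main result.

**Theorem.** *Every limit point of a dilute sequence (12) has $z\le1$ and $\Delta\ge0$. If $\Delta$ is finite, Eqs. (3), (26) and (28) hold. If $\Delta=0$, then $\tilde{\mathcal C}_{\rm cm}=G(\tilde{\mathcal C}_a)$, and the pairs have the Bose distribution, apart from a possible mass at $\mathbf P=0$ when $z=1$.*

The last statement follows from Eq. (25). The mass at $\mathbf P=0$ counts pairs whose momenta vanish on the thermal scale. This is the sense in which we speak of condensation.

### B. Closed form and temperature dependence

The condition $\Delta=0$ can be tested on the contacts without resolving any pair momentum. Three facts bear on when it holds.

1. It holds automatically for very narrow resonances, $R=o(\epsilon^3/\lambda^2)$, at any density and detuning (Appendix A).
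2. Suppose that, over a compact interval of $Z$ in $(0,1)$, the density stays bounded and the limiting pressure is independent of $Z$. Equation (7) gives $\int\Delta\,d\ln R\to0$. The theorem gives $\Delta\ge-o(1)$ uniformly, so $\Delta\to0$ in the mean on that interval.
3. In the second virial approximation at resonance, $\mathcal C_a\propto R$ and $\mathcal C_b\propto R^2$ [3]. There $|\Delta|=O(R/\lambda)$.

For $\Delta=0$, restoring $T$, the theorem gives

$$\mathcal C_{\rm cm}=\frac{T\theta}{2}\,\mathcal C_a,\qquad \theta=\frac{G(\tilde{\mathcal C}_a)}{\tilde{\mathcal C}_a}\le1 .\tag{29}$$

The pair tail (1) then depends on a single contact:

$$n(k)\simeq\frac{\mathcal C_a}{k^2}\left[1+\frac{2E_r+T\theta/2}{k^2}\right].\tag{30}$$

For nondegenerate pairs $\theta\to1$. At the onset of condensation $\theta=\zeta(5/2)/\zeta(3/2)\approx0.51$. Beyond it,

$$\mathcal C_{\rm cm}=16\sqrt\pi\,\zeta(5/2)\,\kappa RV\,T^{5/2},\tag{31}$$

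independently of density and detuning.

For $z<1$ we have $\tilde{\mathcal C}_a=\mathrm{Li}_{3/2}(z)$ and $\tilde{\mathcal C}_{\rm cm}=\mathrm{Li}_{5/2}(z)$, with $z=e^{(2\mu-E_r)/T}$. These limiting functions obey the Gibbs–Duhem relation

$$\left(\frac{\partial\mathcal C_{\rm cm}}{\partial\mu}\right)_{T,V,a,b}=\mathcal C_a .\tag{32}$$

The angular dependence is fixed as well. By the symmetry of the cube, the zeroth and first frequency moments in Eq. (10), summed over $\mathbf P$, are multiples of the unit matrix. Equation (23) gives $\langle P_iP_j\rangle=2T\theta\,\delta_{ij}$ per pair. Using $\nabla^2(k_\alpha^2/k^4)=(2-4\hat k_\alpha^2)/k^4$, we find

$$Vn_{\mathbf k}\simeq\frac{3\mathcal C_a}{4\pi\kappa}\sum_\alpha\left[\frac{\hat k_\alpha^2}{k^2}+\frac{2E_r\hat k_\alpha^2+\frac12T\theta\,(1-2\hat k_\alpha^2)}{k^4}\right].\tag{33}$$

Along a node of the resonant orbitals, only the thermal term remains.

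Reference [7] suggested that the c.m. term might explain the discrepancy between the measured and calculated $\mathcal C_b$ in Ref. [5]. Our result limits that effect in equilibrium. At $\Delta=0$, omitting the term from Eq. (1) overestimates $\mathcal C_b$ by at most $T\mathcal C_a/2$. A larger c.m. term requires $\mathcal C_b<2E_r\mathcal C_a$, by an amount set by Eq. (3). The experiment followed a quench in a trap, so we make no quantitative comparison with it.

## V. Conclusions

In a dilute equilibrium $p$-wave gas, the two contacts and the temperature confine the c.m. coefficient to the interval (3), at any nonzero closed-channel fraction. The interval shrinks to a point when $\Delta=0$. Equations (29)–(32) then give the temperature dependence and the additional universal relation sought in Ref. [7].

The result has the following limits. It concerns the coefficient (11) for degenerate orbitals in the uniform two-channel model. Equations (30) and (33) also use the pair expansion of Refs. [3,7], whose corrections from a third nearby atom we have not estimated. At fixed $Z<1$ we have not proved that the gas is stable against deeply bound clusters or that $\Delta$ vanishes. There the theorem applies to Gibbs states satisfying Eq. (12), with $\Delta$ supplied by the equation of state. Finally, Eq. (19) is proved without a rate of convergence.

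## Appendix A: Bounds on the coupling

In this appendix $T=1$, and $C$ denotes constants independent of $g$, $V\ge1$ and $\epsilon\le1$. In the anticommutator of $J_{\mathbf k}$ and $J^\dagger_{\mathbf k}$, terms with different pair momenta cancel. Thus

$$J_{\mathbf k}^\dagger J_{\mathbf k}\le\{J_{\mathbf k},J^\dagger_{\mathbf k}\}=\frac{2g^2}V\sum_{\mathbf P}\left[(\mathbf f\cdot\mathbf d_{\mathbf P})^\dagger(\mathbf f\cdot\mathbf d_{\mathbf P})+|\mathbf f|^2c^\dagger_{\mathbf P-\mathbf k}c_{\mathbf P-\mathbf k}\right].\tag{A1}$$

Since $|\mathbf f|\le2/\epsilon$, this gives $\langle J^\dagger_{\mathbf k}J_{\mathbf k}\rangle\le8g^2n/\epsilon^2$.

We also have $H_I=\frac12\sum_{\mathbf k}(c^\dagger_{\mathbf k}J_{\mathbf k}+\text{h.c.})$. A given occupation number enters Eq. (A1) only for $\mathbf k$ in a ball of radius $4/\epsilon$. Applying Cauchy–Schwarz with weight $1$, and then with weight $1+k^2$, gives in any state

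$$|\langle H_I\rangle|\le Cg\epsilon^{-5/2}\sqrt{\langle N_{\rm at}\rangle\langle N\rangle},\qquad |\langle H_I\rangle|\le Cg\epsilon^{-3/2}\langle N+H_{\rm at}\rangle,\tag{A2}$$

where $H_{\rm at}$ is the atomic kinetic energy.

The first bound lets us absorb $H_I$ into an arbitrarily small shift of $\nu$ and a finite shift of the fermionic chemical potential. For $2\mu<\nu$, the Gibbs state therefore exists, with finite kinetic energy and finite moments of $N$.

Now let $R=o(\epsilon^3)$ along a dilute sequence. Then $g\epsilon^{-3/2}\to0$ and $\nu-E_r\to0$. Integrate $\omega\le k^2/4+e^{\omega-k^2/4}$ against $dS_{c_{\mathbf k}}$, use $\int e^\omega dS_{c_{\mathbf k}}=1-n_{\mathbf k}$, and sum over $\mathbf k$. This gives

$$\langle H_{\rm at}-\mu N_{\rm at}+H_I\rangle\le\tfrac12\langle H_{\rm at}\rangle+CV .$$

By the second bound in Eq. (A2), $\langle H_{\rm at}\rangle/V$ is bounded and $\langle H_I\rangle/V\to0$. Equation (14) then yields $\Delta\to0$.

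Such sequences exist at every prescribed density. In a finite box, Peierls' inequality applied to the number states of a zero-momentum molecule shows that the partition function, and hence the density, diverges as $2\mu\to\nu$. Equation (A2) bounds the pressure by that of a free mixture with slightly shifted parameters. By convexity in $\mu$, a fixed positive density then keeps $\mu$ bounded below.

## Appendix B: Derivation of Eq. (19)

It suffices to treat an arbitrary bounded sequence of momenta and unit vectors, along a subsequence with $Z\to Z_*$ and $\mathbf v$ convergent. If $Z_*=1$, Eq. (19) follows from Eq. (13), because $\rho$ is positive above $\omega_c$.

Let $Z_*<1$, and change to units with $\epsilon=1$. Then

$$T,\ \mu,\ n,\ \mathbf P,\ \omega_c\to0,\qquad g\to g_*>0,\qquad \nu'\equiv\nu-2\mu\to g_*^2I_0>0 .$$

We show that every moment of $\rho$ tends to its two-body value.

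**Local moments.** For a smooth cutoff $\vartheta$ of compact support, define

$$\tilde c(\mathbf x)=V^{-1/2}\sum_{\mathbf k}\vartheta(\mathbf k)e^{i\mathbf k\cdot\mathbf x}c_{\mathbf k},$$

and define $\tilde d_\alpha(\mathbf x)$ and $\tilde B_\alpha(\mathbf x)$ in the same way from $d_{\alpha\mathbf P}$ and $B_{\mathbf P}[f_\alpha]$. The operators $\tilde c$ are uniformly bounded. So are the $\tilde B_\alpha$, which are quadratic in such fields with an integrable kernel.

Write $\|O\|^2=\langle O^\dagger O\rangle$. Let $M_r$ be the supremum of $\|\Phi\|$ over all products $\Phi=\tilde d_{\alpha_1}(\mathbf x_1)\cdots\tilde d_{\alpha_r}(\mathbf x_r)$, with $M_0=1$. Each $M_r$ is finite in a finite box. Equation (9) gives

$$\Big(r\nu'-\frac14\sum_i\nabla_i^2-\mathcal L\Big)\Phi=-F,\qquad \|F\|\le C_rM_{r-1}.$$

Let $\Pi$ be the spectral projector of $\mathcal L$ onto $(-\infty,\nu'/2]$. Then

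$$\Pi\Phi=-\int_0^\infty d\tau\,e^{-\tau(r\nu'-\mathcal L)}\,e^{\tau\sum_i\nabla_i^2/4}\,\Pi F .$$

The heat kernel is a probability density, so $\|\Pi\Phi\|\le2C_rM_{r-1}/\nu'$. For the remainder, detailed balance and normal ordering give

$$\|(1-\Pi)\Phi\|^2\le e^{-\nu'/2T}\langle\Phi\Phi^\dagger\rangle\le C'_r\,e^{-\nu'/2T}\sum_{j\le r}M_j^2 .$$

Since $T\to0$, the term containing $M_r^2$ can be absorbed on the left. By induction, every $M_r$ stays bounded along the sequence.

**Spectral moments.** We have $\int\omega^jd\rho=\langle[\mathcal L^jd,d^\dagger]\rangle$. Normal order the commutator. Each vertex of $H_I$ is contracted with an operator already present, and if one momentum at a vertex is bounded, all three are. Each resulting monomial therefore has a smooth momentum kernel of compact support, with bounds uniform in $V$.

In position space, such a monomial is a translation average of a product of the fields above, integrated against a kernel of bounded $L^1$ norm in the relative coordinates. It conserves $N$. Unless it is a constant, it therefore ends in an annihilation operator, whose norm $\|\cdot\|$ is $O(\sqrt n)$. The other factors have bounded norm, by the bounds on $\tilde c$ and $M_r$.

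All nonconstant terms thus vanish in the limit. The constant term is the vacuum expectation value. It converges to the $j$th moment of $\rho_*$, the spectral measure of a bare molecule in the two-body problem at resonance.

**Two-body measure.** For closed-channel amplitude $\gamma$ and open-channel wave function $\psi$, the two-body energy in one orbital is

$$\int\frac{d^3q}{(2\pi)^3}\,q^2\Big|\psi+\frac{g_*\gamma f}{q^2}\Big|^2\ge0 .$$

Its only zero mode is $(\gamma,\psi)=(1,-g_*f/q^2)$, with squared norm $1/Z_*$. Hence $\rho_*$ has weight $Z_*$ at zero and weight $1-Z_*$ at positive energies. Its support is compact, because that of $f$ is.

The positive measures $\omega\,d\rho$ have moments converging to those of $\omega\,d\rho_*$. A measure of compact support is determined by its moments, so they converge weakly. For every $\eta>0$, it follows that

$$\liminf\rho\big((\omega_c,\infty)\big)\ge\liminf\rho\big((\eta,\infty)\big)\ge\rho_*\big((\eta,\infty)\big).$$

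Letting $\eta\to0$ and using $\int d\rho=1$ proves Eq. (19).

## References

[1] S. Tan, Ann. Phys. **323**, 2952, 2971 and 2987 (2008).

[2] S. M. Yoshida and M. Ueda, Phys. Rev. Lett. **115**, 135303 (2015).

[3] Z. Yu, J. H. Thywissen and S. Zhang, Phys. Rev. Lett. **115**, 135304 (2015); erratum, **117**, 019901 (2016).

[4] M. He, S. Zhang, H. M. Chan and Q. Zhou, Phys. Rev. Lett. **116**, 045301 (2016).

[5] C. Luciuk, S. Trotzky, S. Smale, Z. Yu, S. Zhang and J. H. Thywissen, Nat. Phys. **12**, 599 (2016).

[6] K. Nagase, H. Takahashi, S. Oshima and T. Mukaiyama, arXiv:2509.04738.

[7] S.-G. Peng, X.-J. Liu and H. Hu, Phys. Rev. A **94**, 063651 (2016).

[8] F. Werner and Y. Castin, Phys. Rev. A **86**, 013626 (2012).

[9] D. Inotani and Y. Ohashi, Phys. Rev. A **98**, 023603 (2018).

[10] V. Gurarie and L. Radzihovsky, Ann. Phys. **322**, 2 (2007).

[11] J. Yao and S. Zhang, Phys. Rev. A **97**, 043612 (2018).

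[12] J. Levinsen, N. R. Cooper and V. Gurarie, Phys. Rev. Lett. **99**, 210402 (2007).

[13] M. Jona-Lasinio, L. Pricoupenko and Y. Castin, Phys. Rev. A **77**, 043611 (2008).

[14] See, e.g., P. C. Hohenberg, Phys. Rev. **158**, 383 (1967).

[15] G. Roepstorff, Commun. Math. Phys. **46**, 253 (1976); M. Fannes and A. Verbeure, Commun. Math. Phys. **55**, 125 (1977).
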